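\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\centerline{\large\bf Nearly Root-$n$ Gaussian Approximation for $L^p$ Norms}
\centerline{\large\bf of High Dimensional Panel Functional Time Series}
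\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We prove a Gaussian approximation for the $L^p$ norm of a sum of high dimensional or functional observations, for every $1\le p<\infty$ and every covariance structure. Under geometrically decaying physical dependence, the error above any fixed quantile is at most $1/(\gamma\sqrt n)$ times a power of $\log n$, where $\gamma$ is the Hilbert--Schmidt norm of the long-run correlation operator. The number of panels does not enter otherwise, the curves may be discontinuous, and local alternatives are covered. The bound is optimal in $n$ and $\gamma$ up to logarithms, and for $p>1$ the lowest quantiles have to be excluded. Previous bounds for general $p$ and arbitrary covariance were of order $n^{-1/6}$. As applications we obtain confidence regions for the mean functions and a test of parallelism.
\end{abstract}

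\section{Introduction}\label{sec1}

A functional panel consists of curves $X_{i,j}$ observed at times $i=1,\ldots,n$ in units $j=1,\ldots,r$, such as annual temperature profiles at many weather stations. Inference on the mean curves is usually based on a norm of the normalized sum $S_n$ of the observations. To calibrate such a statistic one needs a Gaussian approximation that remains accurate when $r$ is large and the covariance is singular or nearly so, as it always is for curves.

Zhou and Dette (2020) obtained such an approximation for the supremum norm under physical dependence, building on Chernozhukov, Chetverikov and Kato (2013) and Zhang and Wu (2017). The theory for maxima has since become sharp. Rates of order $n^{-1/2}$, up to logarithms and for arbitrary covariance, were proved by Lopes and Masini (2026) and Chernozhukov et al.\ (2026). He and Cheng (2026) found the optimal logarithmic factor, and Jirak, Peer and Wu (2026) extended it to time series.

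The supremum norm responds to deviations that are large somewhere. Deviations that are spread over many curves call for an $L^p$ norm, and here much less is known. The case $p=2$ has a rich theory; see G\"otze (1979), Fang and Koike (2024), Naumov et al.\ (2026) and Zhilova (2026a). Classical root-$n$ results in other Banach spaces concern independent data and rely on smoothness of the norm and nondegeneracy of the limit; see Bentkus et al.\ (2000). Bounds over all convex sets in $\R^d$ in general need $d=o(\sqrt n)$ (Zhilova, 2026b). The closest work is that of Giessing and Fan (2020, 2023), who treat $\ell_p$-statistics of independent vectors for all $p$ and arbitrary covariance. Their bounds are of order $n^{-1/6}$, which they expected to be suboptimal. To our knowledge, no nearly root-$n$ bound of this generality has been available, even for independent data.

This paper proves such a bound. For independent or geometrically dependent data, the error is
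\[
O\Big(\frac{(\log n)^C}{\gamma\sqrt n}\Big),
\]
where $\gamma$ is the Hilbert--Schmidt norm of the long-run correlation operator. For vectors in $\R^d$ one always has $\gamma\ge d^{-1/2}$, so the error is at most $(\log n)^C\sqrt{d/n}$. If $\gamma$ is bounded below, the rate is nearly $n^{-1/2}$ however large the dimension is.

The proof has two main steps. First, we shrink a random fraction of the summands by uniform factors and compensate with Gaussian noise. This gives an exact formula for the error that involves only second derivatives of the test function, which matters because $|x|^p$ is not smooth. The path is related to the dropout path of Aronow and Lopatto (2026), and the formula to zero biasing (Goldstein and Reinert, 1997). Second, we construct affine vector fields that cross the $L^p$ sphere at speed $\gamma$ and whose Gaussian divergence is only logarithmic, including fields tangent to the edges of the $L^1$ ball. Integration by parts along transversal fields is classical (Davydov, Lifshits and Smorodina, 1998). The point here is that these fields work for every covariance. The argument is closed by a recursion in the manner of Bolthausen (1984).

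Section \ref{sec2} describes the model. Section \ref{sec3} contains the approximation and the lower bounds, and Section \ref{sec4} gives two applications. The proofs are collected in the supplemental material at the end.

\section{Physical representation of the panel}\label{sec2}

Let $(U,\mu)$ be a probability space. We write $|x|_p=(\int|x(u)|^p\,d\mu(u))^{1/p}$ for functions on $U$, $\ip{\cdot}{\cdot}$ for the inner product of $L^2(\mu)$, and $\|Y\|_q=(\E|Y|^q)^{1/q}$ for random variables. Kernels on $U\times U$ are identified with integral operators. We consider centered processes
\[
X_i(u)=H(u,\FF_i),\qquad \FF_i=(\ldots,\eta_{i-1},\eta_i),
\]
where $H$ is measurable and the $\eta_i$ are i.i.d.\ elements of a Polish space. As in Wu (2005) and Zhou and Dette (2020), let
$\delta_H(k,q)=\sup_u\|H(u,\FF_k)-H(u,\FF_k^*)\|_q$, where $\FF_k^*$ has $\eta_0$ replaced by an independent copy. Put
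\[
S_n=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad A(u,v)=\sum_{k\in\mathbb Z}\E[X_0(u)X_k(v)].
\]
We make the following assumption.
\begin{itemize}
\item[(A)] There are $\varkappa\ge0$ and a summable sequence $(\vartheta_k)_{k\ge0}$ such that $\delta_H(k,q)\le q^{\varkappa}\vartheta_k$ for all $q\ge2$. Moreover, $A(u,u)=1$ for all $u$.
\end{itemize}
The second part is a normalization. If the long-run variance is $\sigma^2(u)>0$, replace $X_i$ by $X_i/\sigma$ and $\mu$ by the probability measure proportional to $\sigma^p\mu$. This multiplies $|S_n|_p$ by a constant, so the data need not be standardized in practice.

Let $Z$ be a measurable centered Gaussian process with covariance $A$. With $\Theta(m)=\sum_{k\ge m}\vartheta_k$, our bounds involve the two numbers
\begin{equation}\label{params}
\gamma=\|A\|_{\HS}=\Big(\iint A^2\,d\mu\,d\mu\Big)^{1/2},\qquad
\delta_n=\min_{m\ge1}\Big\{\Theta(0)\sqrt{m/n}+\Theta(m)\Big\}.
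\end{equation}
Since $\tr A=1$, we have $\|A\|_{\op}\le\gamma\le1$ and $\gamma\ge(\operatorname{rank}A)^{-1/2}$.

\begin{example}\label{ex1}
For a functional panel take $U=\{1,\ldots,r\}\times[0,1]$ with the uniform measure. Then $\gamma^2=r^{-2}\sum_{j,k}\|A_{jk}\|_{\HS}^2$, where $A_{jk}$ is the long-run cross-correlation operator of units $j$ and $k$. If $\|A_{jj}\|_{\HS}\ge c$ for all $j$, then $\gamma\ge c/\sqrt r$ whatever the dependence between units. If a common factor keeps a fixed proportion of the $\|A_{jk}\|_{\HS}$ away from zero, then $\gamma$ is bounded below uniformly in $r$.
\end{example}

\begin{example}
For independent data $\delta_n\le\Theta(0)/\sqrt n$, and $\varkappa=1$ allows sub-exponential marginals. If $\vartheta_k$ decays geometrically, then $\delta_n=O(\sqrt{\log n/n})$. If $\vartheta_k=O(k^{-\beta})$ with $\beta>1$, then $\delta_n=O(n^{-(\beta-1)/(2\beta-1)})$.
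\end{example}

The number $\gamma$ is the scale on which the Gaussian statistic fluctuates.

\begin{proposition}\label{prop:var}
For $1\le p<\infty$ there is $C=C(p)$ such that $\gamma^2/C\le\Var|Z|_p^p\le C\gamma^2$.
\end{proposition}

Temporal dependence will be reduced to the following structure.

\begin{definition}
Let $\omega_1,\ldots,\omega_N$ be independent. A \emph{chain sum} with envelope $b(\cdot)$ is a random function
\[
T=\sum_{i=1}^Ne_i(\omega_i)+\sum_{i=1}^{N-1}f_i(\omega_i,\omega_{i+1})
\]
on $U$ such that $\E e_i=\E[f_i\mid\omega_i]=\E[f_i\mid\omega_{i+1}]=0$ and $|e_i(u)|,|f_i(u)|\le b(u)$. Its terms are mutually uncorrelated.
\end{definition}

\begin{proposition}\label{prop:chain}
Assume (A) and put $q_n=2p+4\log n$. There is $C=C(p,\varkappa)$ with the following property. If $n\ge3$ and $\delta_n\le1/C$, there is a chain sum $S'$ that depends only on $\eta_1,\ldots,\eta_n$ and has unit variances and envelope $C\delta_n(\log n)^C$. There is also a centered process $Z'$, jointly Gaussian with $Z$ and with the covariance of $S'$, such that
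\[
\sup_u\|S_n(u)-S'(u)\|_{q_n}\le C\delta_n(\log n)^C,\qquad \sup_u\|Z(u)-Z'(u)\|_2\le C\delta_n .
\]
\end{proposition}

\section{Main results}\label{sec3}

\subsection{Gaussian approximation}

Let $\EE(A)$ be the unit ball of the Cameron--Martin space of $Z$. It consists of the functions $a(u)=\Cov(Z(u),Y)$, where $Y$ is jointly Gaussian with $Z$ and $\Var Y\le1$. Shifts by such functions describe contiguous local alternatives.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, $\alpha_0\in(0,1)$ and $\rho\ge0$, and assume (A). There is a constant $C$ depending only on $p,\alpha_0,\rho,\varkappa$ such that
\begin{equation}\label{main}
\Big|\p\big[|S_n+a|_p\le y\big]-\p\big[|Z+a|_p\le y\big]\Big|\le C(\log n)^C\,\frac{\delta_n}{\gamma}
\end{equation}
for all $n\ge3$, all $a\in\rho\,\EE(A)$ and all $y$ with $\p[|Z+a|_p\le y]\ge\alpha_0$.
\end{theorem}

The case $a=0$ gives the null distribution. The theorem requires no regularity in $u$ and no condition on individual eigenvalues, and all moment and dependence conditions are marginal. In Example \ref{ex1} with geometric dependence, the approximation is valid for $r=o(n/(\log n)^{2C+1})$ under arbitrary dependence between units. With a common factor it is valid for every $r$.

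\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $1\le p<\infty$. There is $c=c(p)>0$ such that the following examples exist. In each of them $U$ is finite, the $X_i$ are i.i.d., and (A) holds with $\varkappa=1/2$ and $\Theta(0)\le3$.
\begin{itemize}
\item[(i)] Whenever $\gamma_0\le c$ and $\gamma_0\sqrt n\ge1/c$, there are a model with $\gamma_0\le\gamma\le2\gamma_0$, a shift $a\in\EE(A)$ and a $y$ with $\p[|Z+a|_p\le y]\ge1/2$ for which the left side of \eqref{main} is at least $c/(\gamma\sqrt n)$.
\item[(ii)] For every large $n$ there is a model with $\gamma\ge1/2$ in which, for $a=0$, the supremum of the left side of \eqref{main} over all $y$ is at least $cn^{-1/(2p)}$.
\end{itemize}
\end{theorem}

By (i), the joint dependence on $n$ and $\gamma$ in Theorem \ref{thm:main} is optimal up to logarithms for independent and geometrically dependent data. By (ii), the lowest quantiles must be excluded when $p>1$. We do not claim that the power of $\log n$, which may grow with $p$, or the rate under polynomially decaying dependence is optimal.

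\section{Some statistical applications}\label{sec4}

Suppose now that $X_i$ has mean function $g$ and that $X_i-g$ satisfies (A). Let $\bar X_n$ be the sample mean and fix $\alpha\in(0,1)$.

\subsection{Joint confidence regions}

Critical values can be obtained by subsampling (Politis, Romano and Wolf, 1999), without estimating $A$.
\begin{itemize}
\item[(a)] Choose $K\le\sqrt n$ and put $\ell=\lfloor n/(2K)\rfloor$. Let $B_1,\ldots,B_{2K}$ be the sums of the data over consecutive blocks of length $\ell$.
\item[(b)] Let $\hat c$ be the empirical $(1-\alpha)$-quantile of $|B_{2k}-B_{2k-1}|_p/\sqrt{2\ell}$, $k=1,\ldots,K$.
\item[(c)] Put $\mathcal C_n=\{x:\sqrt n\,|\bar X_n-x|_p\le\hat c\}$.
\end{itemize}

\begin{proposition}\label{prop:conf}
There is $C=C(p,\alpha,\varkappa)$ such that, for $n\ge36$,
\[
|\p[g\in\mathcal C_n]-(1-\alpha)|\le \epsilon_n:=C(\log n)^C\big(K^{-1/2}+\delta_\ell/\gamma\big).
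\]
\end{proposition}

Under geometric dependence, take $K$ to be a large power of $\log n$. The region is then asymptotically exact as soon as $\gamma\sqrt n$ exceeds a suitable power of $\log n$. Up to logarithms this is the whole range allowed by Theorem \ref{thm:lower}, although the calibration error $\epsilon_n$ is larger than the error in \eqref{main}.

\subsection{Test of parallelism}

In the setting of Example \ref{ex1}, subtract from each curve its integral, and then subtract the average of these centered curves over the $r$ units. The resulting contrasts have mean zero exactly when the mean curves are parallel. This operation multiplies $\delta_H$ by at most four. Hence (A) carries over, after normalization, if the long-run variances of the contrasts are bounded below. We apply (a)--(c) to the contrasts and reject parallelism if $0\notin\mathcal C_n$. By Proposition \ref{prop:conf}, the level is within $\epsilon_n$ of $\alpha$. The next result gives the local power. In it, $g$, $A$ and $Z$ refer to the contrasts.

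\begin{proposition}\label{prop:power}
Let $g=a/\sqrt n$ with $a\in\rho\,\EE(A)$, and let $z_\alpha$ be the $(1-\alpha)$-quantile of $|Z|_p$. Then
\[
\big|\p[0\notin\mathcal C_n]-\p[|Z+a|_p>z_\alpha]\big|\le\sqrt{\epsilon_n},
\]
where the constant in $\epsilon_n$ may now also depend on $\rho$.
\end{proposition}

\newpage
\centerline{\large\bf Supplemental Material}
\setcounter{equation}{0}\setcounter{theorem}{0}\setcounter{lemma}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thetheorem}{S.\arabic{theorem}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\bigskip

We write $\Psi(x)=|x|_p^p$ and $c_p=\E|N(0,1)|^p$. For a covariance $\Sigma$, let $\mm(\Sigma)=c_p\int\Sigma(u,u)^{p/2}d\mu(u)$, the mean of $\Psi$ under $N(0,\Sigma)$. The value of $C$ may change from line to line.

\subsection*{Proofs of the results in Section \ref{sec2}}

\begin{proof}[\bf Proof of Proposition \ref{prop:var}]
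Let $h_{2k}$ be the coefficients of the even function $|x|^p$ in the orthonormal Hermite basis. Then $\Var\Psi(Z)=\sum_{k\ge1}h_{2k}^2\iint A^{2k}$. The claim follows from $|A|\le1$ and $h_2=pc_p/\sqrt2\ne0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:chain}]
Let $m$ attain the minimum in \eqref{params}. The martingale differences
$D_i=\sum_{k\ge i}(\E[X_k|\FF_i]-\E[X_k|\FF_{i-1}])$ have covariance $A$. In particular $1\le2^\varkappa\Theta(0)$, so $\delta_n\ge2^{-\varkappa}n^{-1/2}$ and $m\le n/2$. Put $\bar D=n^{-1/2}\sum_{i=1}^nD_i$. Theorem 1 of Wu (2007) gives
\[
\|S_n(u)-\bar D(u)\|_2^2\le Cn^{-1}\sum_{j=1}^n\Theta(j)^2\le C\delta_n^2 .
\]

Let $\tilde X_i=\E[X_i\mid\eta_{i-m+1},\ldots,\eta_i]$. Decompose $X_i$ by revealing $\eta_i,\eta_{i-1},\ldots$ in turn. For each fixed lag $l$, the resulting pieces are reverse martingale differences in $i$ with norm at most $\delta_H(l,q)$. Hence, for sums over any $k$ consecutive indices,
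\[
\Big\|\sum\tilde X_i(u)\Big\|_q\le Cq^{\varkappa+1}\sqrt k\,\Theta(0),\qquad
\Big\|\sum(X_i-\tilde X_i)(u)\Big\|_q\le Cq^{\varkappa+1}\sqrt k\,\Theta(m).
\]
Let $\omega_j=(\eta_{(j-1)m+1},\ldots,\eta_{jm})$. For $2\le j\le\lfloor n/m\rfloor$, the variable $Y_j=n^{-1/2}\sum_{(j-1)m<i\le jm}\tilde X_i$ is a function of $(\omega_{j-1},\omega_j)$. Markov's inequality with exponent $40q_n\log n$ gives $b=C\delta_n(\log n)^C$ with $\p[|Y_j(u)|>b]\le n^{-40q_n}$.

Let $S^\circ(u)$ be the sum of the centered variables $Y_j(u)\1\{|Y_j(u)|\le b\}$. The bounds above give $\|S_n(u)-S^\circ(u)\|_q\le Cq^{\varkappa+1}\delta_n$ for $2\le q\le q_n$. The Hoeffding decomposition of each term shows that $S^\circ$ is a chain sum with envelope $6b$. Since $\|S^\circ(u)\|_2=1+O(\delta_n)$, we can take $S'(u)=S^\circ(u)/\|S^\circ(u)\|_2$. Finally, let $(Z,Z')$ be Gaussian with the joint covariance of $(\bar D,S')$.
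\end{proof}

\subsection*{Proofs of the results in Section \ref{sec3}}

The main work is the following statement.

\begin{theorem}\label{thm:chain}
Let $S$ be a chain sum with constant envelope $\delta\le1/e$ and covariance $A$, where $A(u,u)=1$. Let $Z\sim N(0,A)$, $\gamma=\|A\|_{\HS}$, $L=\log(1/\delta)$ and $a\in\rho\,\EE(A)$. Suppose that $\p[\Psi(Z+a)\le y_0]\ge\alpha_0$. There are $c,C>0$ depending only on $p,\alpha_0,\rho$ such that, for $y\ge y_0-c\gamma$ and $x\ge0$,
\begin{align*}
|\p[\Psi(S+a)\le y]-\p[\Psi(Z+a)\le y]|&\le CL^C\delta/\gamma,\\
\p[y\le\Psi(Z+a)\le y+x]&\le CL^C(x+\delta)/\gamma .
\end{align*}
\end{theorem}

\subsubsection*{Conventions}

It suffices to treat finite $U$ with positive weights. Indeed, let $\mu_d$ be the empirical measure of $d$ independent draws from $\mu$. For almost every sequence of draws, the values of $\Psi(S+a)$, $\Psi(Z+a)$ and $\gamma$ computed with $\mu_d$ converge almost surely to those computed with $\mu$. The bounds pass to the limit at continuity points, after halving $\alpha_0$ and $c$, and then to all points.

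From now on $U$ is finite, so $\EE(\Sigma)=\{\Sigma^{1/2}x:|x|_2\le1\}$. Inverses of singular operators are taken on their ranges. We may assume that $\delta$ is smaller than any given constant. In the lemmas, a chain sum may contain an additional independent centered Gaussian summand.

We write $x\lesssim y$ for $x\le CL^Cy$. We write $Y\prec x$ if $\|Y\|_q\le Cq^Cx$ for all $q\ge L$. This relation is preserved by products and by integration over $u$. ``With high probability'' means outside an event of probability at most $C\delta^{100}$. If $Y\prec x$, then $|Y|\lesssim x$ with high probability. Moreover, for any $Y'$ and $q\ge1$,
\begin{equation}\label{pull}
\|YY'\|_q\le C(qL)^Cx\,\big(\|Y'\|_q+\delta^{20}\|Y'\|_{2q}\big).
\end{equation}
To see this, split according to whether $|Y|\le e\|Y\|_{80qL}$, and use the Markov and H\"older inequalities.

Let the $\zeta_i$ be centered functions of $(\omega_{i-1},\omega_i,\omega_{i+1})$. Their sum splits into three sums of independent terms. If the $\zeta_i$ are vectors of Euclidean length at most $b$, the Rosenthal inequality in Hilbert space (Pinelis, 1994) gives
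\begin{equation}\label{ros}
\Big|\sum\zeta_i\Big|\prec\Big(\sum\E|\zeta_i|^2\Big)^{1/2}+b .
\end{equation}
If they are symmetric operators with $\|\zeta_i\|_{\op}\le b$, and $\mathsf V=\sum\E\zeta_i^2$ satisfies $\|\mathsf V\|_{\op}\le v$ and $\tr \mathsf V\le C\delta^{-2}v$, then
\begin{equation}\label{bern}
\Big\|\sum\zeta_i\Big\|_{\op}\prec\sqrt v+b .
\end{equation}
This follows from the matrix Bernstein inequality with intrinsic dimension (Tropp, 2015, Chapter 7). For independent terms and $x\ge1$, it bounds the probability that the norm exceeds $C(\sqrt{vx}+bx)$ by $C(1+\tr \mathsf V/v)e^{-x}$.

\subsubsection*{The upper tail of $\Psi$}

Fix a symmetric random variable $J$ whose density is a Schwartz function, positive at $0$, and whose characteristic function vanishes outside $[-1/6,1/6]$. Let $J_u$, $u\in U$, be independent copies, independent of everything else. Put
\[
k_b(x)=(|x|+b)^{-1}+(1+|x|)^p .
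\]

\begin{lemma}\label{lem:low}
Let $T$ be a chain sum with envelope $\delta\le b(u)\le1$ and variances at most $4$. Let $G$ be centered Gaussian with the same covariance, and put $\tilde T(u)=T(u)+b(u)J_u$ and $\tilde G(u)=G(u)+b(u)J_u$.
\begin{itemize}
\item[(a)] $\E|\tilde T(u)|^p-\E|G(u)|^p\lesssim b(u)$.
\item[(b)] Let $I\subset U$ have one or two elements, and let the covariance matrix of $T_I=(T(u))_{u\in I}$ have eigenvalues at least $1/4$. If $|F(x)|\le C(1+|x|)^{2p}$ and $|x_u|\le C$, then
\[
|\E F(\tilde T_I)-\E F(\tilde G_I)|\lesssim\sum_{u\in I}b(u),\qquad
\E\prod_{u\in I}k_{b(u)}(T(u)+x_u)\lesssim1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
A sum of centered $1$-dependent variables $\zeta_i$ with total variance $v$ is within Wasserstein distance $Cv^{-1}\sum\E|\zeta_i|^3$ of $N(0,v)$ (Chen, Goldstein and Shao, 2011, Theorem 4.13). So a scalar chain sum with envelope $\beta$ is within distance $C\beta$ of its Gaussian analogue. Bernstein's inequality and the moments of $J$ give $\p[|\tilde T(u)|>L^2]\le Cb(u)^2$, and the same holds for $\tilde G$ and $G$. By the Cauchy--Schwarz inequality, these tails contribute $O(b(u))$ to expectations of functions of polynomial growth. This proves (a).

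For (b), let $v\ge|s|^2/4$ be the variance of $\sum_Is_uT(u)$. This scalar chain sum has envelope $\beta=\sum_I|s_u|b(u)$. Hence the characteristic functions of $T_I$ and $G_I$ differ at $s$ by at most $C\beta$. We claim that both have modulus at most $e^{-v/48}$ if $\beta\le1/3$.

The claim is clear if the Gaussian summand has variance at least $v/3$. Otherwise put $\xi_i=e_i+f_{i-1}+f_i$ for the scalar sum. Some residue class modulo $4$ has $\sum\E\xi_i^2\ge v/6$. Condition on the $\omega_j$ outside this class, as in Berkes, Liu and Wu (2014). The $\xi_i$ in the class are then independent, centered and bounded by $1$, and the remaining terms of the chain are fixed. The conditional variances $v_i\le1$ are themselves independent. So the modulus is at most $\E\prod e^{-v_i/4}\le\prod e^{-\E v_i/8}\le e^{-v/48}$.

The characteristic functions of $\tilde T_I$ and $\tilde G_I$ vanish unless $\beta\le1/3$. By Fourier inversion, both vectors have densities bounded by $C$. With $b_I=\sum_Ib(u)$, the densities differ by at most $C\int\min(b_I|s|,e^{-|s|^2/192})\,ds\lesssim b_I$. Together with the tail bound, this proves the first assertion.

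For the second, $k_b(x)\le C\,\E k_b(x+bJ)$, so $T$ may be replaced by $\tilde T$. The bounded densities control the integrals of the singular factors by powers of $L$. The polynomial factors are $\prec1$ and are removed by \eqref{pull}.
\end{proof}

Concentration for Lipschitz functions gives fluctuations of order $\|\Sigma\|_{\op}^{1/2}$. The next lemma gives the order $\|\Sigma\|_{\HS}$, which can be much smaller.

\begin{lemma}\label{lem:tail}
Let $T$ be as in Lemma \ref{lem:low}, with covariance $\Sigma$. Put $U_0=\{u:\Sigma(u,u)<1/2\}$ and
\[
\kappa=\|\Sigma\|_{\HS}+\big(\|\Sigma\|_{\op}\,\mu(U_0)\big)^{1/2}+|b|_2 .
\]
For each fixed $\varrho\ge1$,
\[
\Big(\max_{z\in\varrho\,\EE(\Sigma)}\Psi(T+z)-\mm(\Sigma)\Big)_+\prec\kappa .
\]
\end{lemma}

\begin{proof}
A Gaussian summand is a weak limit of sums of small independent vectors with the same covariance. By Fatou's lemma we may assume that there is none.

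Let $\psi_u(x)=\E|x+b(u)J|^p$. This function is smooth, convex, even and at least $|x|^p$. It satisfies $|\psi_u'(x)|\le C(1+|x|)^{p-1}$ and
\begin{equation}\label{incr}
|\psi_u'(x+z)-\psi_u'(x)|\le C\varrho^p\,k_{b(u)}(x)\,|z|,\qquad |z|\le2\varrho .
\end{equation}
For $p\ge2$, \eqref{incr} follows from $\psi_u''(x)\le C(1+|x|)^{p-2}$. For $p<2$, scaling gives $|\psi_u^{(j)}(x)|\le C(|x|+b(u))^{p-j}$ for $j=1,2$. Use $j=2$ if $|z|\le(|x|+b(u))/2$, and $j=1$ otherwise. Define
\[
\tilde\Psi(x)=\int\psi_u(x(u))\,d\mu(u),\qquad
F_\varrho=\Big(\max_{z\in\varrho\,\EE(\Sigma)}\tilde\Psi(T+z)-\mm(\Sigma)\Big)_+,\qquad
\sigma(x)=\ip{x}{\Sigma x}^{1/2}.
\]
It suffices to bound $F_\varrho$. In the following steps the constants do not depend on $\varrho$.

\emph{Step 1: the gradient.} Let $P$ be the set of pairs $(u,v)$ with $u,v\notin U_0$ and $|\Sigma(u,v)|\le1/4$. Lemma \ref{lem:low}(b) applies to these pairs. Splitting any $x$ into its parts on and off $U_0$ gives
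\begin{equation}\label{split}
\sigma(x)^2\le2\iint_P\Sigma(u,v)x(u)x(v)+2\|\Sigma\|_{\op}\int_{U_0}x^2+8\iint\Sigma(u,v)^2|x(u)x(v)| .
\end{equation}
Take $x=\nabla\tilde\Psi(T)$, that is, $x(u)=\psi_u'(T(u))$. The last two terms have mean $O(\kappa^2)$. The functions $\psi_u'$ are odd. Hence Lemma \ref{lem:low}(b) and Gebelein's bound on the maximal correlation of a Gaussian pair give
\[
|\E x(u)x(v)|\lesssim|\Sigma(u,v)|+b(u)+b(v),\qquad (u,v)\in P .
\]
Therefore $\E\sigma(\nabla\tilde\Psi(T))^2\lesssim\kappa^2$.

\emph{Step 2: shifted gradients.} Let $z\in\varrho\,\EE(\Sigma)$, so that $|z(u)|\le2\varrho$, and take $x=\nabla\tilde\Psi(T+z)-\nabla\tilde\Psi(T)$. Write $k(u)=k_{b(u)}(T(u))$. Since $x(u)z(u)\ge0$, \eqref{incr} gives
\[
\int x^2/k\le C\varrho^p\ip{x}{z}\le C\varrho^{p+1}\sigma(x).
\]
By the Cauchy--Schwarz inequality, the first integral in \eqref{split} is at most $\Xi\int x^2/k$, where $\Xi^2=\iint_P\Sigma(u,v)^2k(u)k(v)$. Lemma \ref{lem:low}(b) gives $\E\Xi^2\lesssim\kappa^2$. Since $|x(u)|\le C\varrho^p(1+|T(u)|)^p$, the other two terms are at most $\varrho^{2p}\Xi_0^2$, where $\Xi_0$ does not depend on $z$ and $\E\Xi_0^2\le C\kappa^2$. Solving the quadratic inequality yields $\sigma(x)\le C\varrho^{p+1}(\Xi+\Xi_0)$ for all $z$ simultaneously. By convexity and Step 1,
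\begin{equation}\label{shift}
\E\max_{z\in\varrho\,\EE(\Sigma)}\{\tilde\Psi(T+z)-\tilde\Psi(T)\}\le\varrho\,\E\max_z\sigma(\nabla\tilde\Psi(T+z))\lesssim\varrho^{p+2}\kappa .
\end{equation}

\emph{Step 3: the mean of $F_\varrho$.} Let $T^{(i)}$ be $T$ with $\omega_i$ resampled, let $\E'$ integrate over the new variable, and put $\mathcal K=\sum_i\E'(T-T^{(i)})^{\otimes2}$. Then $|T-T^{(i)}|_2\le6|b|_2$ and $\E\mathcal K\preceq4\Sigma$. Multiply $\mathcal K$ on both sides by $(\Sigma+|b|_2^2I)^{-1/2}$. The summands then have norm at most $36$, and their total mean has norm at most $4$ and trace at most $C\delta^{-2}$. By \eqref{bern} there is $\Upsilon\prec1$ such that
\begin{equation}\label{K}
\ip{x}{\mathcal Kx}^{1/2}\le\Upsilon\,\big(\sigma(x)+|b|_2|x|_2\big)\qquad\text{for all }x .
\end{equation}
If $F$ is a convex function of $T$ with subgradient $x$, then
\[
V^+:=\sum_i\E'\big(F(T)-F(T^{(i)})\big)_+^2\le\ip{x}{\mathcal Kx}.
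\]
The Efron--Stein inequality $\Var F\le\E V^+$, together with Step 1 and \eqref{pull}, gives $\Var\tilde\Psi(T)\lesssim\kappa^2$. Also $\E\tilde\Psi(T)-\mm(\Sigma)\lesssim\kappa$ by Lemma \ref{lem:low}(a). With \eqref{shift} we obtain $\E F_\varrho\lesssim\varrho^{p+2}\kappa$.

\emph{Step 4: high moments.} Theorem 2 of Boucheron et al.\ (2005) gives $\|(F-\E F)_+\|_q\le2\sqrt q\,\|\sqrt{V^+}\|_q$ for $q\ge2$. The convex function $F_\varrho$ has the subgradient $x=\1\{F_\varrho>0\}\nabla\tilde\Psi(T+z^*)$, where $z^*$ is a maximizer. We have $|x|_2\prec\varrho^p$. Enlarging the radius by $\varrho'$ shows that $\varrho'\sigma(x)\le F_{\varrho+\varrho'}$. Thus \eqref{K} and \eqref{pull} give, for $q\ge L$,
\[
\|F_\varrho\|_q\le Cq^C\big(\varrho^{p+2}\kappa+\|F_{\varrho+\varrho'}\|_q/\varrho'\big).
\]
Take $\varrho'=2Cq^C$ and iterate. Since $\|F_\varrho\|_q$ grows polynomially in $\varrho$, the remainder tends to zero, and
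$\|F_\varrho\|_q\le Cq^C\kappa\sum_{j\ge0}2^{-j}(\varrho+j\varrho')^{p+2}$. This proves the lemma.
\end{proof}

The next lemma shows that removing part of the covariance moves the Gaussian mean below $y_0$.

\begin{lemma}\label{lem:gap}
There are $c_0>0$ and $R_0\ge2$, depending only on $p$ and $\alpha_0$, with the following property. Let $R\ge R_0$, and let $A=A'+A''$ with $A',A''\succeq0$. Put $\tau=\tr A''$. If $\|A'\|_{\HS}^2\le\gamma\tau/R$, then $\tau\ge\gamma/2$ and $y_0\ge\mm(A')+c_0\tau$.
\end{lemma}

\begin{proof}
The inequality $\gamma\le\sqrt{\gamma\tau/R}+\tau$ forces $\tau\ge\gamma/2$. Write $Z=Z'+Z''$ with independent Gaussian parts having covariances $A'$ and $A''$. Put $s_u^2=A''(u,u)$ and $\sigma_u^2=1-s_u^2$. Then
\[
\E[\Psi(Z)\mid Z'']-\mm(A')=\int\Delta_u(Z''(u))\,d\mu(u),\qquad \Delta_u(x)=\E|Z'(u)+x|^p-\E|Z'(u)|^p .
\]
The function $\Delta_u$ is nonnegative and increasing in $|x|$. By scaling, $\Delta_u(x)\ge x^2(\sigma_u+|x|)^{p-2}/C$. So, with $\epsilon=\alpha_0/4$, we have $\Delta_u(x)\ge\epsilon^{p+2}s_u^2/C$ for $|x|\ge\epsilon s_u$. Also $\E\int s_u^2\1\{|Z''(u)|<\epsilon s_u\}\,d\mu\le\epsilon\tau$. By Markov's inequality there is $c_0>0$ such that
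\[
\p\big[\E[\Psi(Z)\mid Z'']\ge\mm(A')+2c_0\tau\big]\ge1-\alpha_0/2 .
\]
The Gaussian Poincar\'e inequality and Gebelein's bound give
\[
\E\Var(\Psi(Z)\mid Z'')\le\E\ip{\nabla\Psi(Z)}{A'\nabla\Psi(Z)}\le C\|A'\|_{\HS}\,\gamma\le C\tau^2R^{-1/2}.
\]
For large $R_0$, Chebyshev's inequality yields $\p[\Psi(Z)\le\mm(A')+c_0\tau]<\alpha_0$. On the other hand, Anderson's inequality gives $\p[\Psi(Z)\le y_0]\ge\p[\Psi(Z+a)\le y_0]\ge\alpha_0$.
\end{proof}

We put $c=c_0/16$. The last inequality in the proof, Proposition \ref{prop:var} and Chebyshev's inequality also give
\begin{equation}\label{y0}
y_0\ge\mm(A)-C\gamma .
\end{equation}

\subsubsection*{The interpolation}

Write $S=\sum e_i+\sum f_i$. For $0<t<1$ put $s=t(1-t)$. Let the $\beta_i$ be i.i.d.\ and independent of the $\omega_i$. Each equals $1$ with probability $(1-t)^2$, equals $0$ with probability $t^2$, and is uniform on $(0,1)$ with probability $2s$. With missing terms read as zero, define
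\[
W_t=\sum\beta_ie_i+\sum\beta_i\beta_{i+1}f_i,\qquad \xi_i=e_i+\beta_{i-1}f_{i-1}+\beta_{i+1}f_i .
\]
Since $\E\beta_i^2\le1-t$, the operator $\Gamma=A-\Cov W_t$ satisfies $tA\preceq\Gamma\preceq A$. Let $G_t\sim N(0,\Gamma)$ be independent of everything else, and put $X_t=W_t+G_t$ and $Y_t=X_t+a$. Then $X_t$ is a chain sum in the variables $(\omega_i,\beta_i)$, with envelope $\delta$ and covariance $A$. Finally, let
\[
\pi_i=\1\{0<\beta_i<1\}\frac{(1-2t)(1-\beta_i)^2-2(1-t)(1-\beta_i)}{2s},\qquad
M_t=\sum_i\big(\pi_i\,\xi_i^{\otimes2}-\E\pi_i\,\xi_i^{\otimes2}\big).
\]
Note that $\pi_i$ is independent of $\xi_i$, and that
\begin{equation}\label{pi}
|\pi_i|\le C/s,\quad \E|\pi_i|\le C,\quad \E\pi_i^2\le C/s,\quad |\xi_i(u)|\le3\delta,\quad \sum\E\xi_i^{\otimes2}\preceq2A .
\end{equation}

\begin{lemma}\label{lem:path}
If $F$ is smooth with polynomially bounded derivatives, then
\[
\frac d{dt}\E F(X_t)=\E\tr\big(\nabla^2F(X_t)M_t\big).
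\]
\end{lemma}

\begin{proof}
Fix $z$ and $i$. The vector $W_t-\beta_i\xi_i$ does not involve $(\omega_i,\beta_i)$, and $\xi_i$ has mean zero when $\omega_i$ is integrated out. So $\varphi(x)=\E F(z+W_t-\beta_i\xi_i+x\xi_i)$ satisfies $\varphi'(0)=0$. Taylor's formula gives
\[
\E\varphi(\beta_i)=\varphi(0)+\int_0^1\big\{(1-t)^2(1-x)+t(1-t)(1-x)^2\big\}\varphi''(x)\,dx .
\]
With $\varphi$ held fixed, the derivative of this expression in $t$ is $\E\pi_i\varphi''(\beta_i)$. By the product rule,
\[
\frac d{dt}\E F(z+W_t)=\sum_i\E\pi_i\ip{\xi_i}{\nabla^2F(z+W_t)\xi_i}.
\]
For quadratic $F$ this shows that $d\Gamma/dt=-2\sum\E\pi_i\xi_i^{\otimes2}$. The Gaussian part contributes $\frac12\E\tr(\nabla^2F(X_t)\,d\Gamma/dt)$, and the lemma follows.
\end{proof}

We use the smoothed statistic $\Phi(x)=\int\phi(x(u))\,d\mu(u)$, where $\phi(x)=(x^2+\delta^2)^{p/2}$. It is convex, and
\begin{equation}\label{smooth}
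0\le\phi(x)-|x|^p\le C\delta(1+|x|)^p,\qquad 0\le\phi''\le Ck_\delta .
\end{equation}
Let $\delta\le h\le1$. The constants below do not depend on $h$. Fix a smooth nondecreasing function $\theta$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$, and put $\theta_y(x)=\theta((x-y)/h)$. Let $y_*=y_0-2c\gamma$.

Fix $t\in[\delta^2,1-\delta^2]$ and $y\ge y_*+h$, and omit the index $t$. Put
\[
\nu(u)=\phi'(Y(u)),\qquad \Lambda(u)=\phi''(Y(u)),\qquad \Omega=\{\Phi(Y)\ge y_*\},\qquad \sigma(x)=\ip{x}{Ax}^{1/2}.
\]
We abbreviate $\theta_y'(\Phi(Y))$ and $\theta_y''(\Phi(Y))$ by $\theta'$ and $\theta''$. Both vanish outside $\Omega$. By convexity, $\sigma(\nu)\le\max_{z\in\EE(A)}\Phi(Y+z)-\Phi(Y)$. So Lemma \ref{lem:tail}, \eqref{y0} and \eqref{smooth} give
\begin{equation}\label{grad}
\1_\Omega\,\sigma(\nu)\prec\gamma .
\end{equation}
Here we assume $\delta\le\gamma$, since otherwise Theorem \ref{thm:chain} is trivial.

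\subsubsection*{Transversal vector fields}

For $w\in U$ let $\Pi_wx=x-x(w)A(\cdot,w)$. We add one more symbol $w=\emptyset$, with $\Pi_\emptyset=I$ and $x(\emptyset)=0$. Let $A_w=\Cov(\Pi_wZ)\preceq A$. With $\lambda=\gamma/R$ and $R$ to be chosen, define
\[
F_w=\min(I,A_w/\lambda),\qquad V_w=F_w\Pi_wX+\Pi_wa ,
\]
where the minimum is taken by spectral calculus. Note that $V_w(w)=0$, so $V_w$ is tangent to the hyperplanes on which $Y(w)$ is constant.

\begin{lemma}\label{lem:field}
There are constants $C_1,C_2,C_3$ such that the following holds for every $w$ if $R=L^{C_1}$, $\delta\le\gamma L^{-C_2}$ and $\eta=L^{-C_3}$.
\begin{itemize}
\item[(a)] With high probability, $\ip{\nu}{V_w}\ge c\gamma$ on the event $\Omega\cap\{|Y(w)|\le\eta\}$.
\item[(b)] We have $|A^{-1/2}V_w|_2\prec1$. Moreover, there is $\zeta_w\prec t^{-1/2}$ such that
\[
\E\ip{\nabla F(Y)}{V_w}=\E F(Y)\zeta_w
\]
for every smooth $F$ with polynomially bounded derivatives. The function $F$ may also depend on $M$.
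\item[(c)] For $w\in U$, both $\E\theta'$ and $\E[\theta'\Lambda(w)]$ are $\lesssim1/(\gamma\sqrt t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The chain sum $X'=(I-F_w)\Pi_wX$ has covariance $A'=A_w(I-F_w)^2$, and $A''=A-A'\succeq A_wF_w$. Put $\tau=\tr A''$. Only the eigenvalues of $A_w$ below $\lambda$ contribute to $A'$. Hence
\[
\|A'\|_{\op}\le\lambda,\qquad \|A'\|_{\HS}^2\le\lambda\tr(A_wF_w)\le\lambda\tau,\qquad \mu\{u:A'(u,u)<1/2\}\le2\tau .
\]
An envelope of $X'$ is $b(u)=2\delta(1+|F_w(u,\cdot)|_2)$. From $\|F_w\|_{\HS}\le R$ we get $|b|_2\le4\delta R$. From $F_w^2\preceq A/\lambda$ we get $b(u)\le2\delta(1+\lambda^{-1/2})\le1$, provided that $\delta R\le\gamma$. By Lemma \ref{lem:tail} and \eqref{smooth}, with high probability
\[
\Phi(X')\le\mm(A')+CL^C(\tau R^{-1/2}+\delta R),
\]
where $C$ does not depend on $R$. Lemma \ref{lem:gap} gives $\tau\ge\gamma/2$ and $y_*\ge\mm(A')+3c_0\tau/4$. Choose first $C_1$ and then $C_2$ so large that the last term in the display is at most $c_0\tau/4$. Then, with high probability on $\Omega$,
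\[
4c\gamma\le\Phi(Y)-\Phi(X')\le\ip{\nu}{Y-X'}\le\ip{\nu}{V_w}+|Y(w)|\,\sigma(\nu).
\]
Here we used $Y-X'=V_w+Y(w)A(\cdot,w)$ and $A(\cdot,w)\in\EE(A)$. Now apply \eqref{grad} and take $C_3$ large.

(b) For $z$ in the range of $A_w$ we have $|A^{-1/2}z|_2\le|A_w^{-1/2}z|_2$. So $B=A^{-1/2}F_w\Pi_w$ satisfies $\|BA^{1/2}\|_{\HS}\le\|F_w\|_{\HS}\le R$. It maps each term of $W$ to a vector of length at most $2\delta\lambda^{-1/2}\le1$. Also $|A^{-1/2}\Pi_wa|_2\le2\rho$. Since $R$ is a power of $L$, \eqref{ros} gives $|BW|_2\prec1$ and $|A^{-1/2}V_w|_2\prec1$.

Gaussian integration by parts in $G$, given $(W,M)$, proves the identity with
\[
\zeta_w=\ip{\Gamma^{-1}G}{F_w\Pi_wW+\Pi_wa}+\big\{\ip{\Gamma^{-1}G}{F_w\Pi_wG}-\tr(F_w\Pi_w)\big\}.
\]
Recall that $tA\preceq\Gamma\preceq A$. The first term is conditionally Gaussian with standard deviation at most $t^{-1/2}(|BW|_2+2\rho)$. The second is a centered quadratic form in a standard Gaussian vector, whose matrix has Hilbert--Schmidt norm at most $t^{-1/2}R$. Hence $\zeta_w\prec t^{-1/2}$.

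(c) Here and below, all integrands are $\prec\delta^{-10}$, so the exceptional event in (a) changes an expectation by $O(\delta)$. By (a) and (b),
\[
c\gamma\,\E\theta'\le\E\theta'\ip{\nu}{V_\emptyset}+C\delta=\E\theta_y(\Phi(Y))\zeta_\emptyset+C\delta\lesssim t^{-1/2}.
\]
Next choose a smooth $\chi$, supported in $[-\eta,\eta]$, such that $0\le\chi(x)\le C/(|x|+\delta)$ and $(|x|+\delta)^{-1}\le\chi(x)+2/\eta$. The function $\chi(Y(w))$ has zero derivative along $V_w$. Therefore
\[
c\gamma\,\E\theta'\chi(Y(w))\le\E\theta_y(\Phi(Y))\chi(Y(w))\zeta_w+C\delta\lesssim t^{-1/2}\big(\E\chi(Y(w))+\delta\big)\lesssim t^{-1/2},
\]
by \eqref{pull} and Lemma \ref{lem:low}(b). By \eqref{smooth}, $\Lambda(w)$ is at most $C\chi(Y(w))$ plus a variable that is $\prec1$. This proves (c).
\end{proof}

If $\delta>\gamma L^{-C_2}$, then Theorem \ref{thm:chain} is trivial. So we assume from now on that Lemma \ref{lem:field} applies. Write $V=V_\emptyset$ and $F=F_\emptyset$. By \eqref{ros},
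\begin{equation}\label{V}
V(u)\prec v_1(u):=\|(FX)(u)\|_2+\delta|F(u,\cdot)|_2+|a(u)|,\qquad |v_1|_2^2\lesssim\gamma .
\end{equation}
The second bound holds because $\tr(AF^2)\le\gamma^2/\lambda=R\gamma$, $\|F\|_{\HS}\le R$ and $|a|_2^2\le\rho^2\|A\|_{\op}\le\rho^2\gamma$.

\begin{lemma}\label{lem:M}
Let $\delta_t=\delta/\sqrt s\le2$ and $Q=\ip{\nu}{M\nu}$. Then
\[
M(u,u)\prec\delta_t,\qquad \1_\Omega Q\prec\delta_t\gamma+\delta_t^2 .
\]
If $\delta_t\le\gamma$, then also $\1_\Omega(M\nu)(u)\prec\delta_tv_2(u)$, where $v_2$ is deterministic and $|v_2|_2^2\le C\gamma$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{ros} and \eqref{pi}. For the second, put $A_1=A+\gamma^2I$. The terms of $A_1^{-1/2}MA_1^{-1/2}$ have norm at most $C\delta_t^2/\gamma^2$. The sum of their expected squares is $\preceq C(\delta_t^2/\gamma^2)A_1^{-1}A$, and $\tr(A_1^{-1}A)\le\gamma^{-2}$. By \eqref{bern},
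\[
\|A_1^{-1/2}MA_1^{-1/2}\|_{\op}\prec\delta_t/\gamma+\delta_t^2/\gamma^2 .
\]
By \eqref{grad}, $\1_\Omega\ip{\nu}{A_1\nu}\prec\gamma^2$, and the bound for $Q$ follows.

For the last claim fix $u$ and put $N=M(u,\cdot)/\delta_t$, so that $(M\nu)(u)=\delta_t\ip{\nu}{N}$. By \eqref{pi}, the terms of $N$ are bounded by $C\delta_t$, and $\Cov N\preceq CA$. Each term depends on three consecutive variables $(\omega_i,\beta_i)$. Group these variables in consecutive pairs and take Hoeffding decompositions. This shows that $X\pm\epsilon N$ is a chain sum with envelope $C(\delta+\epsilon\delta_t)$.

Let $\epsilon$ be a small constant times $\sqrt\gamma$. Then $\gamma$ is an envelope, and the covariances $\Sigma_\pm$ of $X\pm\epsilon N$ satisfy $A/2\preceq\Sigma_\pm\preceq2A$. In particular $a\in2\rho\,\EE(\Sigma_\pm)$. Lemma \ref{lem:tail} and a Taylor expansion of $\mm$ give
\[
\big(\Phi(Y\pm\epsilon N)-\mm(\Sigma_\pm)\big)_+\prec\gamma,\qquad
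\mm(\Sigma_\pm)\le\mm(A)+C\epsilon|\E\ip{X}{N}|+C\epsilon^2 .
\]
By convexity, $\pm\epsilon\ip{\nu}{N}\le\Phi(Y\pm\epsilon N)-\Phi(Y)$. On $\Omega$ we have $\Phi(Y)\ge\mm(A)-C\gamma$ by \eqref{y0}. Hence
\[
\1_\Omega\ip{\nu}{N}\prec v_2(u):=\sqrt\gamma+\delta_t^{-1}|\E(MX)(u)| .
\]
It remains to bound $|\E MX|_2$. For $|x|_2=1$ we have $\E\ip{x}{MX}=\sum_i\E\pi_i\ip{x}{\xi_i}\ip{\xi_i}{X}$. All but seven terms of $X$ are independent of $(\pi_i,\xi_i)$ and drop out. By \eqref{pi} and the Cauchy--Schwarz inequality,
\[
|\E\ip{x}{MX}|\le C\delta\sum_i\E\big[|\ip{x}{\xi_i}|\,|\xi_i|_2\big]\le C\delta\,(\|A\|_{\op}\tr A)^{1/2}\le C\delta\sqrt\gamma .
\]
Since $\delta\le\delta_t$, this gives $|v_2|_2^2\le C\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:chain}]
By Lemma \ref{lem:path},
\[
\frac d{dt}\E\theta_y(\Phi(Y_t))=\E\theta''Q+\int\E[\theta'\Lambda(u)M(u,u)]\,d\mu(u).
\]
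We claim that
\begin{equation}\label{rate}
\Big|\frac d{dt}\E\theta_y(\Phi(Y_t))\Big|\lesssim\frac{\delta}{t(1-t)}\Big(\frac1\gamma+\frac{\p[y-h\le\Phi(Y_t)\le y]}h\Big).
\end{equation}
In each of the following estimates, \eqref{pull} is used to take factors controlled by $\prec$ out of the expectation.

By Lemmas \ref{lem:M} and \ref{lem:field}(c), the integral over $u$ is $\lesssim\delta_t/(\gamma\sqrt t)\le\delta/(\gamma s)$. If $\delta_t>\gamma$, then $\1_\Omega Q\prec\delta^2/s$. Since $|\theta''|\le Ch^{-2}\1\{y-h\le\Phi(Y)\le y\}$ and $\delta\le h$, \eqref{rate} follows in this case.

Now let $\delta_t\le\gamma$, so that $\1_\Omega Q\prec\delta_t\gamma$. Put $D=\ip{\nu}{V}$. Choose a smooth function $\iota$ with $\iota(x)=1/x$ for $x\ge c\gamma$, $|\iota|\le C/\gamma$ and $|\iota'|\le C/\gamma^2$. The derivative of $\theta'$ along $V$ is $\theta''D$. By Lemma \ref{lem:field}(a) and (b),
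\begin{align*}
\E\theta''Q&=\E\theta''D\,\iota(D)Q+O(\delta)\\
&=\E\theta'\big[\iota(D)Q\zeta_\emptyset-\iota(D)\,\partial_VQ-\iota'(D)Q\,\partial_VD\big]+O(\delta),
\end{align*}
where
\[
\partial_VQ=2\int\Lambda\,V\,(M\nu)\,d\mu,\qquad \partial_VD=\int\Lambda V^2\,d\mu+\ip{\nu}{FV}.
\]
Since $F$ commutes with $A$ and $\|F\|_{\op}\le1$, we have $\1_\Omega|\ip{\nu}{FV}|\le\1_\Omega\sigma(\nu)|A^{-1/2}V|_2\prec\gamma$. By Lemma \ref{lem:field}, \eqref{V} and Lemma \ref{lem:M}, the three terms are bounded, up to powers of $L$, by
\[
\frac{\delta_t}{\sqrt t}(\E\theta'+\delta),\qquad
\frac1\gamma\cdot\delta_t\ip{v_1}{v_2}\cdot\frac1{\gamma\sqrt t},\qquad
\frac{\delta_t}{\gamma}\cdot(|v_1|_2^2+\gamma)\cdot\frac1{\gamma\sqrt t}.
\]
The last two are $\lesssim\delta/(\gamma s)$. In the first, $\E\theta'\le Ch^{-1}\p[y-h\le\Phi(Y)\le y]$. This proves \eqref{rate}.

Let $t_0=\delta^2$ and $t_1=1-\delta^2$. Lemma \ref{lem:field}(c) at $t=t_1$ shows that $y\mapsto\E\theta_y(\Phi(Y_{t_1}))$ has Lipschitz constant $\lesssim1/\gamma$ on $[y_*+h,\infty)$. Define
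\[
\Delta(z)=\sup_{y\ge z}\ \sup_{t_0\le t\le t_1}\big|\E\theta_y(\Phi(Y_t))-\E\theta_y(\Phi(Y_{t_1}))\big|\le1 .
\]
The indicator of $[y-h,y]$ is at most $\theta_{y-h}-\theta_{y+h}$. So, for $y\ge y_*+2h$, the probability in \eqref{rate} is $\lesssim h/\gamma+\Delta(y-h)$. Integrating \eqref{rate} over $t$ gives a constant $C_4$ such that
\[
\Delta(z)\le L^{C_4}\delta\big(1/\gamma+\Delta(z-h)/h\big),\qquad z\ge y_*+2h .
\]
Take $h=L^{C_5}\delta$ with $C_5\ge C_4+1$. We may assume $(L+6)h\le c\gamma$, as otherwise the theorem is trivial. After $\lceil L\rceil$ iterations we obtain $\Delta(y_*+(L+3)h)\lesssim\delta/\gamma$.

It remains to treat the endpoints. The difference $X_{t_0}-S$ is a chain sum with envelope $\delta$ and variances $O(\delta^2)$. The same holds for $X_{t_1}-Z$, if we realize $Z$ as the sum of $G_{t_1}$ and an independent Gaussian vector with the covariance of $W_{t_1}$. By \eqref{ros} and \eqref{smooth},
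\[
\Phi(Y_{t_0})-\Psi(S+a)\prec\delta,\qquad \Phi(Y_{t_1})-\Psi(Z+a)\prec\delta .
\]
If $C_5$ is large, both differences are less than $h$ in absolute value with high probability. Let $y\ge y_0-c\gamma=y_*+c\gamma$. Up to an error $\lesssim\delta/\gamma$, each of $\p[\Psi(S+a)>y]$, $\p[\Psi(Z+a)>y]$ and $\p[\Psi(Z+a)\ge y]$ then lies between $\E\theta_{y+2h}(\Phi(Y_{t_1}))$ and $\E\theta_{y-h}(\Phi(Y_{t_1}))$. Both assertions now follow from the Lipschitz bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We return to the notation of Section \ref{sec2}. We may assume that $(\log n)^C\delta_n/\gamma$ is small for any given $C$. Take $S'$ and $Z'$ from Proposition \ref{prop:chain}, and let $A'$ be their covariance. Then $\|A'\|_{\HS}=\gamma+O(\delta_n)\ge\gamma/2$.

Write $a=\Cov(Z,Y)$, where $Y$ lies in the closed linear span of $Z$ and $\Var Y\le\rho^2$. Put $a'=\Cov(Z',Y)$. Then $a'\in\rho\,\EE(A')$ and $\sup_u|a(u)-a'(u)|\le C\delta_n$. By Markov's inequality with exponent $q_n$, there is $x_n=C\delta_n(\log n)^C$ such that
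\[
|\Psi(S_n+a)-\Psi(S'+a')|\le x_n,\qquad |\Psi(Z+a)-\Psi(Z'+a')|\le x_n
\]
outside events of probability $O(n^{-4})$. Hence $y_0=y^p+x_n$ satisfies $\p[\Psi(Z'+a')\le y_0]\ge\alpha_0/2$. Since $x_n/\gamma$ is small, Theorem \ref{thm:chain} applies at all thresholds above $y^p-x_n$, with $L\le C\log n$. Its two assertions give
\begin{equation}\label{sandwich}
\p[\Psi(S'+a')\le y^p\pm x_n]=\p[\Psi(Z+a)\le y^p]+O\big((\log n)^C\delta_n/\gamma\big).
\end{equation}
They also show that $\p[\Psi(Z+a)=y^p]$ is bounded by the same error term. Up to $O(n^{-4})$, the probability $\p[\Psi(S_n+a)\le y^p]$ lies between the two left sides of \eqref{sandwich}. This proves \eqref{main}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
Let $U=\{0,1,\ldots,d\}$, with $\mu(0)=\gamma_0$ and $\mu(j)=(1-\gamma_0)/d$ for $j\ge1$. Let the $\varepsilon_i$ be random signs and the $N_{ij}$ standard normal, all independent. Put $X_i(j)=\sqrt{1+\varepsilon_i}\,N_{ij}$ for $j\ge1$, and $T=n^{-1/2}\sum\varepsilon_i$. In both parts the coordinates are uncorrelated, so $\gamma^2=\gamma_0^2+(1-\gamma_0)^2/d$. We let $d\to\infty$ with $n$ fixed. A discrepancy between the limiting distribution functions persists, up to an arbitrarily small loss, at a nearby continuity point and for large finite $d$.

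(i) Let $X_i(0)=\varepsilon_i$ and $a=\1_{\{0\}}\in\EE(A)$. The limits of $\Psi(S_n+a)$ and $\Psi(Z+a)$ are
\[
\gamma_0|T+1|^p+(1-\gamma_0)c_p(1+T/\sqrt n)^{p/2}\qquad\text{and}\qquad\gamma_0|Z(0)+1|^p+(1-\gamma_0)c_p .
\]
Take $y^p=2^p\gamma_0+(1-\gamma_0)c_p$ and put $\kappa=1/(\gamma_0\sqrt n)\le c$. The Gaussian event is $-3\le Z(0)\le1$. The other event is $|T+1|^p+e(T)\le2^p$, where
\[
e(x)=(1-\gamma_0)c_p\gamma_0^{-1}\big\{(1+x/\sqrt n)^{p/2}-1\big\}.
\]
We have $e(x)\ge-C\kappa|x|$ for all $x\ge-\sqrt n$. For $|x|\le4$ we have $e'(x)=(1-\gamma_0)c_p\,p\kappa/2+O(\kappa^2)$. For small $c$, the event is therefore
\[
-3-3\kappa'+O(\kappa^2)\le T\le1-\kappa'+O(\kappa^2),\qquad \kappa'=2^{-p}(1-\gamma_0)c_p\kappa .
\]
Let $\varphi$ be the standard normal density. By the classical Berry--Esseen theorem, the two probabilities differ by $(\varphi(1)-3\varphi(3))\kappa'+O(\kappa^2+\gamma_0\kappa)$. Since $\varphi(1)>3\varphi(3)$, this is at least $c\kappa$ for small $c$.

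(ii) Let $\gamma_0=1/2$ and $X_i(0)=N_{i0}$. The limit of $\Psi(Z)$ exceeds $c_p/2$ almost surely. The limit of $\Psi(S_n)$ is below $c_p/2$ whenever $T\le-1$ and $|S_n(0)|^p\le cn^{-1/2}$. These two events are independent, and their intersection has probability of order $n^{-1/(2p)}$.
\end{proof}

\subsection*{Proofs of the results in Section \ref{sec4}}

\begin{proof}[\bf Proof of Proposition \ref{prop:conf}]
We may assume that $g=0$ and that $\epsilon=(\log n)^C(K^{-1/2}+\delta_\ell/\gamma)$ is small. Let $F$ be the distribution function of $|Z|_p$.

Apply Proposition \ref{prop:chain} to each block of length $\ell$. The approximating chain sums are i.i.d., because they use disjoint innovations. The normalized difference of two of them is again a chain sum with the same covariance. So, outside an event of probability $O(1/n)$, the $p$th powers of the $K$ statistics in step (b) are within $C\delta_\ell(\log n)^C$ of i.i.d.\ variables to which \eqref{sandwich} applies. By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability $1-O(1/n)$ the empirical distribution function of the statistics is within $C\epsilon$ of $F$ on the set $\{F\ge(1-\alpha)/2\}$.

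The jumps of $F$ on this set are $O(\epsilon)$, by the remark after \eqref{sandwich}. Hence there are deterministic $y_1\le z_\alpha\le y_2$ with $F(y_j)=1-\alpha+O(\epsilon)$ and $\p[y_1\le\hat c\le y_2]\ge1-O(1/n)$. Apply Theorem \ref{thm:main} at $y_1$ and $y_2$, and note that $\delta_n\le\delta_\ell$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:power}]
The statistic $\hat c$ does not depend on $g$, so it lies in $[y_1,y_2]$ as above. By the Cameron--Martin formula and the Cauchy--Schwarz inequality, $\p[Z+a\in B]\le e^{\rho^2/2}\p[Z\in B]^{1/2}$ for every measurable set $B$. The same holds with $Z$ and $Z+a$ interchanged. Thus $\p[|Z+a|_p\le y_1]$ is bounded below in terms of $\alpha$ and $\rho$, and $\p[y_1<|Z+a|_p\le y_2]=O(\sqrt\epsilon)$. Theorem \ref{thm:main} at $y_1$ and $y_2$ completes the proof.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

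Aronow, P. M. and Lopatto, P. (2026). Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.

Bentkus, V., G\"otze, F., Paulauskas, V. and Ra\v{c}kauskas, A. (2000). The accuracy of Gaussian approximation in Banach spaces. In \emph{Limit Theorems of Probability Theory}, 25--111. Springer.

Berkes, I., Liu, W. and Wu, W. B. (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42, 794--817.

Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66, 379--386.

Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 514--560.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.

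Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

Davydov, Yu. A., Lifshits, M. A. and Smorodina, N. V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.

Fang, X. and Koike, Y. (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} 34.

Giessing, A. and Fan, J. (2020). Bootstrapping $\ell_p$-statistics in high dimensions. arXiv:2006.13099.

Giessing, A. and Fan, J. (2023). A bootstrap hypothesis test for high-dimensional mean vectors. arXiv:2309.01254.

Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} 7, 935--952.

G\"otze, F. (1979). Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} 50, 333--355.

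He, H. and Cheng, G. (2026). The optimal rate in the high-dimensional central limit theorem for rectangles. arXiv:2612.19649.

Jirak, M., Peer, D. and Wu, W. B. (2026). Gaussian approximation for maxima under physical dependence. arXiv:2612.26982.

Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

Naumov, A., Samsonov, S., Spokoiny, V. and Ulyanov, V. (2026). Effective-dimension bounds in the central limit theorem for Euclidean balls. arXiv:2610.12722.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.

Politis, D. N., Romano, J. P. and Wolf, M. (1999). \emph{Subsampling}. Springer.

Tropp, J. A. (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 1--230.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

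Wu, W. B. (2007). Strong invariance principles for dependent random variables. \emph{Ann. Probab.} 35, 2294--2320.

Zhang, D. and Wu, W. B. (2017). Gaussian approximation for high dimensional time series. \emph{Ann. Statist.} 45, 1895--1919.

Zhilova, M. (2026a). Sharp Berry--Esseen inequalities over ellipsoids. arXiv:2612.00195.

Zhilova, M. (2026b). Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106.

Zhou, Z. and Dette, H. (2020). Statistical inference for high dimensional panel functional time series. arXiv:2003.05968.
\endgroup

\end{document}
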